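\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\bH}{\mathbf H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
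\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\kos}[1]{\langle #1\rangle}

\title[Selmer groups and periods for quadratic base change]{Selmer groups and automorphic periods for the quadratic base change of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of number fields with character $\chi$, and let $\pi$ be a cohomological cuspidal representation of $\GL_n(\A_F)$. For every $n$, and without self-duality, we attach two middle-degree periods to the base change of $\pi$. We prove that the order of the Bloch--Kato Selmer group of $\ad\rho_\pi\otimes\chi$ divides the corresponding $L$-value, normalized by one of these periods. This needs large residual image and a weak form of local-global compatibility which is known for many CM fields, but no vanishing conjecture for torsion cohomology. Under the Calegari--Geraghty hypotheses we deduce a divisibility of periods in every rank. Under the same hypotheses, both divisibilities are equalities for adjoint lifts of suitable newforms to $\GL_3(\Q)$ and real quadratic $E$.
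\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bloch--Kato conjectures predict an integral relation between the periods of a cohomological cuspidal representation and those of its base change. For a quadratic extension, this relation amounts to a formula for the Selmer group of the adjoint motive twisted by the quadratic character. Hida \cite{Hi} and Tilouine--Urban \cite{TU} treated modular forms. Ricoul \cite{Ri1} then considered a self-dual representation of $\GL_3(\Q)$ and a real quadratic field. He used an involution to define periods in degree $5$, proved that a relative congruence number divides the normalized twisted adjoint $L$-value, and deduced one divisibility in the expected relation.

His work leaves three problems open. The first is to define the periods in higher rank, where involutions no longer cut out lines in the intermediate cohomology. The second is to pass from the congruence number to the Selmer group, which can be larger when cusp forms occur in several degrees. The third is the opposite divisibility. We solve the first problem for every $n$ and every quadratic extension, and the second for every $n$ under Galois-theoretic hypotheses. We obtain the opposite divisibility for $\GL_3$, conditionally, for our normalization of the periods.

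\subsection{Middle-degree periods in every rank}
Let $E/F$ be a quadratic extension of number fields, with involution $\sigma$ and character $\chi$. Let $\pi$ be a cohomological cuspidal representation of $\GL_n(\A_F)$ of conductor $\n$, with $\pi\not\simeq\pi\otimes\chi$. Its base change $\Pi$ is cuspidal. Let $p>n+1$ be a prime which is prime to $D_E\n$, and let $\O$ be the ring of integers of a large $p$-adic field.

Write $L^{imp}(s,\pi\times\pi^\vee)$ for the product over the finite places of $\prod_{i,j}(1-\alpha_i\beta_jq_v^{-s})^{-1}$, where $\alpha_i,\beta_j$ are the inverse roots of the standard factors of $\pi_v,\pi_v^\vee$. Let $S_0$ be the set of non-split places dividing $2D_E\n$. Put
$$
L^*(\pi)=\Res_{s=1}L^{imp}(s,\pi\times\pi^\vee),\qquad L(\pi,\chi)=L^{imp,S_0}(1,\pi\times\pi^\vee\otimes\chi),
$$
where the factors at $S_0$ are omitted from the second value. Both numbers are non-zero, and
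\begin{equation}\label{factor}
L^*(\Pi)=\mathcal E\cdot L^*(\pi)\cdot L(\pi,\chi),\qquad \mathcal E=\prod_{v\in S_0}\frac{L_v^{imp}(1,\Pi\times\Pi^\vee)}{L_v^{imp}(1,\pi\times\pi^\vee)}.
\end{equation}
The factor of $\mathcal E$ at $v$ is $1$ if $v$ ramifies in $E$ and $\pi_v$ is unramified.

Let $\bH^\bullet(\Pi)$ be the relative Lie algebra cohomology of the Whittaker model of $\Pi_\infty$. The essential vector gives an Eichler--Shimura map $\delta$ from $\bH^\bullet(\Pi)$ to the cohomology of the locally symmetric space $Y_E$. Let $c$ be the codimension in $Y_E$ of the locally symmetric space of the quasi-split unitary group.

\begin{mainthm}[\S\ref{s_cycle}]\label{thm1}
There is a non-zero class $\omega_\Pi\in\bH^c(\Pi)$, depending only on the archimedean data, and an $\O$-valued cocycle $z$ of degree $c$ on $Y_E$, with the following properties. The cochain $z$ is killed by $T-\sigma(T)$ for all spherical Hecke operators $T$ at good split places, and the $\Pi$-component of its class is
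$$
[z]_\Pi=u\cdot\frac{L(\pi,\chi)}{L^*(\Pi)}\cdot\delta(\omega_\Pi)
$$
for an algebraic $p$-adic unit $u$. In particular $\delta(\omega_\Pi)/L^*(\pi)$ is defined over $\overline\Q$.
\end{mainthm}

Thus $\omega_\Pi$ gives a rational line in degree $c$ and a rational linear form in the complementary degree. We measure both against the lattice of \emph{derived eigenclasses}. These are the integral classes on which the Hecke algebra acts by scalars up to coherent homotopy (\S\ref{s_derived}). This defines two periods $\Omega^+(\Pi)$ and $\Omega^-(\Pi)$. The same lattices define the product $\Omega_b(\pi)\Omega_t(\pi^\vee)$ of bottom and top periods.

\subsection{Main result}
Assume now that $E$ is totally real or CM, so that the Galois representations $\rho_\pi$ and $\rho_\Pi$ exist. We write $\ad$ for the adjoint representation of dimension $n^2$, $\Sel$ for the Bloch--Kato Selmer group with divisible coefficients, and $|\Sel|$ for a generator of its Fitting ideal. We use three hypotheses, stated precisely in \S\ref{s_hyp}:
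\begin{itemize}
\item (Big) is the usual condition of enormous residual image.
\item (LGC) is local-global compatibility for torsion classes, up to a bounded nilpotent ideal and a bounded power of $p$.
\item (CG) is the Calegari--Geraghty setting: exact compatibility, smooth local conditions, and vanishing outside the cuspidal range.
\end{itemize}

\begin{mainthm}[\S\ref{s_bound}]\label{thm2}
If $\Pi$ satisfies \emph{(Big)} and \emph{(LGC)}, then
$$
|\Sel(F,\ad\rho_\pi\otimes\chi)|\quad\Big|\quad\frac{L(\pi,\chi)}{\Omega^-(\Pi)}.
$$
If $\pi$ satisfies them, then $|\Sel(F,\ad\rho_\pi)|$ divides $L^*(\pi)/\Omega_b(\pi)\Omega_t(\pi^\vee)$.

Hypothesis \emph{(LGC)} holds for $\Pi$ in the following case: $E$ is a CM field of degree at least $8$ containing an imaginary quadratic field, $p$ splits completely in $E$, $\bar\rho_\Pi$ is irreducible and decomposed generic, and $H^0(E_v,\ad\rho_\Pi(1))=0$ wherever $\Pi$ is ramified.
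\end{mainthm}

In the last case, the theorem depends on no conjecture. The field $F$ can be totally real or CM, and $\pi$ need not be self-dual, ordinary or minimally ramified.

\subsection{Period relations}
With the usual lattices, Hida's adjoint formula computes a congruence number \cite{BR}, which differs from the order of the Selmer group by a Wiles defect. With derived eigenclasses there is no such correction.

\begin{mainthm}[\S\ref{s_exact}]\label{thm3}
If $\pi$ and $\Pi$ satisfy \emph{(Big)} and \emph{(CG)}, then
$$
|\Sel(F,\ad\rho_\pi)|\sim\frac{L^*(\pi)}{\Omega_b(\pi)\Omega_t(\pi^\vee)},\qquad
|\Sel(E,\ad\rho_\Pi)|\sim\frac{L^*(\Pi)}{\Omega^+(\Pi)\Omega^-(\Pi)},
$$
and $\mathcal E\cdot\Omega_b(\pi)\Omega_t(\pi^\vee)$ divides $\Omega^+(\Pi)$.
\end{mainthm}

Ricoul suggests that the opposite divisibility for $\GL_3$ should follow from an analogue of the Cornut--Vatsal theorem for that group. We avoid such an analogue by intersecting two cycles.

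\begin{mainthm}[\S\ref{s_GL3}]\label{thm4}
Let $f$ be a newform of weight $k\geq2$, trivial character and squarefree level $N>1$, and let $\pi=\Ad f$. Let $E$ be a real quadratic field in which the primes dividing $N$ split and $2$ is not inert. Assume that $p>2k$, that $p\nmid N\varphi(N)D_E$, and that $\bar\rho_f$ ramifies at every prime dividing $N$. If $\Pi$ satisfies \emph{(Big)} and \emph{(CG)}, then
$$
|\Sel(\Q,\ad\rho_\pi\otimes\chi)|\sim\frac{L(\pi,\chi)}{\Omega^-(\Pi)}.
$$
If $\pi$ satisfies them as well, then $\Omega^+(\Pi)\sim\Omega_b(\pi)\Omega_t(\pi)$.
\end{mainthm}

\subsection{The method and earlier work}
The use of the unitary cycle as an integral linear form comes from \cite{Hi,TU,Ri1}, and the factorization of its periods is due to Jacquet and to Feigon--Lapid--Offen \cite{FLO}. At the bad non-split places we construct integral test functions from Howe vectors. As a result, no unknown local constant enters Theorem~\ref{thm1}.

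For Theorem~\ref{thm2} we evaluate $z$ on a derived eigencycle. After patching, this number is one coordinate of an integral alternating form on the tangent space of a ring of Hecke and diamond operators. An argument in characteristic zero shows that the form kills the vectors coming from Galois deformations. Linear algebra over $\O$ then shows that the order of the Selmer group divides the coordinate. No integral control of the patched complex is needed.

Patching in characteristic zero was used by A'Campo \cite{AC} and by A'Campo--Hevesi--Thorne--Whitmore \cite{AHTW} to prove that adjoint Selmer groups over CM fields are finite. Theorem~\ref{thm2} bounds their order. Fong \cite{Fo} gives a lower bound in the untwisted case, with the usual periods. Proposition~\ref{patch} is a form of Venkatesh's reciprocity law for derived Hecke operators \cite{Ve}; see also \cite{GV,Mo}. Our lattices are related to the congruence modules in higher codimension of Iyengar--Khare--Manning \cite{IKM}, and the final linear algebra is modelled on Stark systems \cite{MR}. The second cycle in the proof of Theorem~\ref{thm4} is the Flicker--Rallis cycle studied in \cite{Ri2}.

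\subsection{Comments}
As in \cite{Ri1}, these are automorphic versions of the Bloch--Kato formula: we do not compare the periods with Beilinson regulators. For totally real $E$ we assume (LGC), and (CG) is an assumption throughout, of the same kind as in \cite[\S3.5.1]{Ri1}. Theorem~\ref{thm4} is the counterpart of \cite[Conjecture~1]{Ri1} for derived eigenclasses. We do not claim that conjecture in its literal form, which uses the usual lattices and a correction factor. The opposite divisibility remains open for general $n$.

\subsection{Outline}
Section~\ref{s_periods} defines derived eigenclasses. Section~\ref{s_cycle} proves Theorem~\ref{thm1} and defines $\Omega^\pm(\Pi)$. Section~\ref{s_selmer} proves Theorems~\ref{thm2} and~\ref{thm3}, and Section~\ref{s_GL3} proves Theorem~\ref{thm4}.

\subsection{Notation and conventions}
We fix $\C\simeq\overline\Q_p$. The ring $\O$ has fraction field $\K$ and uniformizer $\varpi$, and is enlarged when needed. We write $a\sim a'$ if $a/a'$ is a $p$-adic unit. We set $|\Sel|=0$ if $\Sel$ is infinite.

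Let $G=\GL_n$, with upper Borel subgroup $B_n$, unipotent radical $N_n$ and mirabolic subgroup $P_n$. Let $w_n$ be the antidiagonal permutation matrix and $e_n=(0,\dots,0,1)$. The standard additive character of a number field is denoted $\psi$, and additive measures are self-dual.

We fix a finite set $S$ of rational primes containing those below $2pD_E\n$. We include in $S$ an odd prime which splits completely in $E$, is prime to $\n$, and is a primitive root modulo $p$. The letter $S$ also denotes the places above these primes. The other finite places are called good.

\section{Derived eigenclasses and periods}\label{s_periods}

In this section we fix the cohomological framework and define our lattices. Everything stated for $(F,\pi)$ also applies to $(E,\Pi)$.

\subsection{Whittaker functions}
For $W\in\mathcal W(\pi_v,\psi)$ and $W'\in\mathcal W(\pi_v^\vee,\psi^{-1})$, put
\begin{equation}\label{beta}
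\beta_v(W,W')=\int_{N_n(F_v)\backslash G(F_v)}W(g)W'(g)\Psi(e_ng)\,|\det g|\,dg,
\end{equation}
where $\Psi$ is a Schwartz function on $F_v^n$ of integral $1$. This is a non-zero invariant pairing, independent of $\Psi$.

Let $v$ be finite, and let $K_v$ be the mirahoric subgroup whose level is the conductor of $\pi_v$. Let $a_v=\diag(d_v^{1-n},\dots,d_v^{-1},1)$, where $d_v$ generates the different. Let $W_v^\circ$ and $\check W_v^\circ$ be the $K_v$-fixed Whittaker functions of $\pi_v$ and $\pi_v^\vee$ which take the value $1$ at $a_v$. If $K_v$ has volume $1$, then
\begin{equation}\label{essential}
\beta_v(W_v^\circ,\check W_v^\circ)\sim L_v^{imp}(1,\pi\times\pi^\vee).
\end{equation}
The ratio is a power of $q_v^{1/2}$, and equals $1$ when $\pi_v$ and $\psi_v$ are unramified; see \cite{JS} and \cite[\S3.2]{Ri1}.

For $\Pi$ we modify these choices at split places, following \cite{Ri1}. Put $\widetilde W(g)=W(w_n{}^tg^{-1})$. On $\Pi_v=\pi_v\otimes\pi_v$ we use the level $K_v\times{}^tK_v$ and the vector $W_v^\circ\otimes\widetilde{\check W_v^\circ}$, and similarly for $\Pi^\vee$. Formula \eqref{essential} still holds. Indeed $\beta_v(\widetilde W',\widetilde W)=\pm\beta_v(W,W')$, because the invariant pairing is unique and $W\mapsto\widetilde W$ is an involution.

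\subsection{Cohomology}
Let $K_\infty$ be the identity component of the standard maximal compact subgroup of $G(F_\infty)$. Let $A=\R_{>0}$, embedded diagonally in the centre, and let $K=\prod K_v$. Put
$$
D=G(F_\infty)/K_\infty A,\qquad d=\dim D,\qquad Y_F=G(F)\backslash\big(D\times G(\A_{F,f})/K\big).
$$
Since $p>n+1$ is unramified in $F$, the group $G(F)$ has no element of order $p$. The isotropy groups therefore have order prime to $p$. Integrals over $Y_F$ are orbifold integrals.

Let $V$ be the Weyl module over $\O$ for which $\pi$ is cohomological. For $\Pi$, order the two extensions to $E$ of each embedding of $F$, compatibly with an ordering of the places above each split archimedean place. We use the lattice $V_E=\End(V)$, on which $(g_1,g_2)$ acts by $a\mapsto g_1a\,{}^tg_2$.

Let $\mathcal F$ be the module of functions $h:G(\A_{F,f})/K\to V_\K$ such that $h(g)\in g_pV$. Using smooth singular simplices, put
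$$
C^\bullet=\Hom_{G(F)}(\mathrm{Sing}_\bullet(D),\mathcal F).
$$
This is the $\O$-dual of the complex $C=C_\bullet$ of chains with coefficients in $V^\vee$. The spherical Hecke algebra $\cH$ of the good places acts on $\mathcal F$, hence on the complexes themselves. Let $\lambda:\cH\to\O$ be the eigensystem of $\pi$, and let $\m$ be its maximal ideal.

Put $\bH^\bullet(\pi)=H^\bullet(\mathfrak g/\mathfrak a,K_\infty;\mathcal W(\pi_\infty,\psi)\otimes V_\C)$. We fix a character of $\pi_0(G(F_\infty))$ which occurs in this space, and pass everywhere to isotypic parts. For $\Pi$ the character is chosen in \S\ref{s_nonvan}. For contragredients we take the Poincar\'e dual character.

By the theorems of Franke and Jacquet--Shalika, the generalized $\lambda$-eigenspace in $H^\bullet(Y_F,V_\C)$ is cuspidal. Hence $\delta:\omega\mapsto\omega\otimes\bigotimes_vW_v^\circ$ identifies it with $\bH^\bullet(\pi)$. By \cite[Lemme 3.14]{Cl},
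\begin{equation}\label{betti}
\dim\bH^{b+i}(\pi)=\binom{\ell_0}{i},\qquad \ell_0=r_1\lceil n/2\rceil+r_2n-1,\qquad 2b+\ell_0=d,
\end{equation}
where $(r_1,r_2)$ is the signature of $F$.

The exterior product, the pairing $\beta_\infty$ and the evaluation on $V\otimes V^\vee$ give a perfect pairing
$$
B:\bH^j(\pi)\times\bH^{d-j}(\pi^\vee)\to\C.
$$
Here one volume form on $D$ is used both to trivialize the top exterior power and to define $dg_\infty$. The group $K_\infty$ has volume $1$, and $A$ has the measure $d^\times|\det|$. Thus $B$ depends on no choice of measure.

By Rankin--Selberg unfolding \cite[\S4]{JS}, the integral of $\phi\phi'$ over $G(F)A\backslash G(\A_F)$ is the residue at $s=1$ of the adelic version of \eqref{beta}, with $|\det g|^s$ in place of $|\det g|$. With \eqref{essential} this gives
\begin{equation}\label{cup}
\delta(\omega)\cup\delta(\omega')=u_\pi\,L^*(\pi)\,B(\omega,\omega')
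\end{equation}
for a unit $u_\pi$. The archimedean $L$-factors are contained in $B$.

\subsection{Derived eigenclasses}\label{s_derived}
Let $\Sigma$ be a finite set of good places, and let $\cH_\Sigma\subset\cH$ be the corresponding Hecke algebra. We regard $\O$ as an $\cH_\Sigma$-module through $\lambda$. In the derived category, $C_\m$ is a direct summand of $C$. Define
\begin{align*}
\Lambda_j(\Sigma)&=\operatorname{im}\big(\Hom_{\mathbf D(\cH_\Sigma)}(\O[j],C_\m)\to H_j(C_\m)_\K\big),\\
\Lambda^j(\Sigma)&=\operatorname{im}\big(\Hom_{\mathbf D(\cH_\Sigma)}(\O[-j],C_\m^\bullet)\to H^j(C_\m^\bullet)_\K\big).
\end{align*}
These modules decrease as $\Sigma$ grows.

We compute them with Koszul complexes. The kernel of $\lambda$ on $\cH_\Sigma$ is generated by a regular sequence $x_1,\dots,x_\nu$, for instance the elements $T_{v,i}-\lambda(T_{v,i})$. Put $M=\bigoplus\O x_i$, and write $C\kos M=C\otimes\bigwedge^\bullet M$ for the Koszul complex. For $\eta\in\bigwedge^\bullet M^*$, the contraction $\iota_\eta$ commutes with the differential up to sign. Then
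\begin{itemize}
\item $\Lambda_j(\Sigma)$ is the image of $\iota_{\det M^*}:H_{j+\nu}(C_\m\kos M)\to H_j(C_\m)_\K$;
\item $\Lambda^j(\Sigma)$ consists of the linear forms on $H_j(C_\m)$ which factor through an $\O$-valued form on $H_j(C_\m\kos M)$.
\end{itemize}
Integration of the harmonic cusp forms of $\pi$ is an $\cH$-linear chain map $C_\C\to H_\bullet(C)_\C[\lambda]$. It is an isomorphism on generalized $\lambda$-eigenspaces in homology. So if $\cH_\Sigma$ separates $\lambda$ from the other eigensystems in $H_\bullet(C_\m)_\K$, then \eqref{betti} gives
\begin{equation}\label{koszulbetti}
\dim H_{b+i}(C_\m\kos M)_\K=\binom{\nu+\ell_0}{i}.
\end{equation}

\begin{lemma}\label{lattice}
For large $\Sigma$, the modules $\Lambda_j(\Sigma)$ and $\Lambda^j(\Sigma)$ are independent of $\Sigma$, and are lattices in the $\lambda$-eigenspaces. Denote them by $\Lambda_j(\pi)$ and $\Lambda^j(\pi)$.

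If $F$ is totally real or CM and $\bar\rho_\pi$ is absolutely irreducible, Poincar\'e duality identifies $\Lambda_j(\pi)$ with $\Lambda^{d-j}(\pi^\vee)$.
\end{lemma}

\begin{proof}
Write $H_j=H_j(C_\m)$. Choose $T\in\cH$ such that $\lambda(T)\neq0$ and $TH_\bullet$ is torsion-free and killed by $\ker\lambda$. Take $\Sigma$ so large that $\cH_\Sigma$ contains $T$ and has the same image as $\cH$ in $\End H_\bullet$. Consider
$$
E^2_{a,j}=\operatorname{Tor}_a^{\cH_\Sigma}(H_j,\O)\ \Longrightarrow\ H_{a+j}(C_\m\kos M).
$$
Here $E^2_{\nu,j}=H_j[\lambda]$, and $\Lambda_j(\Sigma)$ is the image of $E^\infty_{\nu,j}$. The operator $T$ acts on $E^2$ by $\lambda(T)$, and factors through the torsion-free module $\operatorname{Tor}(TH_\bullet,\O)$. So $\lambda(T)$ kills the torsion of $E^2$.

By \eqref{koszulbetti} the sequence degenerates over $\K$. All differentials therefore have torsion image, and $\lambda(T)$ kills the torsion on every page. At most $d$ non-zero differentials leave the position $(\nu,j)$. Hence $\Lambda_j(\Sigma)$ contains the image of $\lambda(T)^dH_j[\lambda]$, which is independent of $\Sigma$. The same proof applies to $C^\bullet$.

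For the last assertion, consider locally finite chains on $D\times G(\A_{F,f})/K$. They form a complex of $G(F)$-modules with a commuting action of $\cH$, and have homology only in degree $d$. Their derived invariants are therefore $C^\bullet(V^\vee)[d]$, with the transposed Hecke action. Summing a finite chain over $G(F)$ gives a morphism $C\to C^\bullet(V^\vee)[d]$ in $\mathbf D(\cH)$. On homology it is $H_j\simeq H_c^{d-j}\to H^{d-j}$. It is an isomorphism at $\m$, since the localized boundary cohomology vanishes \cite[Theorem 4.2]{NT}.
\end{proof}

If $H_\bullet(C_\m)$ is torsion-free and concentrated in one degree, these are the usual lattices of integral eigenclasses.

Put $t=d-b$. Choose $\omega_b\in\bH^b(\pi)$ and $\omega_t\in\bH^t(\pi^\vee)$ with $B(\omega_b,\omega_t)=1$. Define the bottom and top periods by requiring that $\delta(\omega_b)/\Omega_b(\pi)$ and $\delta(\omega_t)/\Omega_t(\pi^\vee)$ generate $\Lambda^b(\pi)$ and $\Lambda^t(\pi^\vee)$. Their product is well defined up to a unit.

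\section{The class of the unitary cycle}\label{s_cycle}

In this section we prove Theorem~\ref{thm1}. We first recall the relative trace formula, then choose integral test functions, and finally construct the cocycle.

\subsection{The Jacquet--Ye comparison}
Let $X$ be the $F$-variety of invertible Hermitian matrices, with the action $x\cdot g={}^tg^\sigma xg$. At a split place, $X(F_v)=G(F_v)$ and $x\cdot(g_1,g_2)={}^tg_2xg_1$. Test functions $\Phi$ on $X(F_v)$ and $f$ on $G(F_v)$ \emph{match} if, for every diagonal $a\in G(F_v)$,
$$
\int_{N_n(E_v)}\Phi(a\cdot u)\psi^{-1}(u)\,du=\prod_i\chi_v(a_i)^i\iint_{N_n(F_v)^2}f({}^tu_2au_1)\psi^{-1}(u_1u_2)\,du_1du_2.
$$
We use the following results of Jacquet, Aizenbud--Gourevitch and Feigon--Lapid--Offen. See \cite[\S3 and Theorem 10.2]{FLO}; we state that theorem in its adjoint form.

\smallskip
(a) Every $\Phi$ has a match $f$. At a split place one can take $f=\Phi$. At an inert place prime to $2D_E$, the functions $1_{X(\O_v)}$ and $1_{G(\O_v)}$ match.

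(b) There is a $G(E_v)$-equivariant map $\Phi\mapsto W_\Phi\in\mathcal W(\Pi_v,\psi)$ such that, for matching functions,
\begin{equation}\label{bessel}
W_\Phi(1)=J(f):=\sum_iW_i(1)\int_{G(F_v)}f(x)W_i'(w_nx)\,dx.
\end{equation}
Here $W_i,W_i'$ are $\beta_v$-dual bases for $\pi_v,\pi_v^\vee$. The right side is independent of the Haar measure.

(c) Let $S'$ be a finite set containing the places dividing $2D_E\n\infty$. Let $\Phi=\otimes\Phi_v$ be supported in the adelic orbit of $w_n$, with $\Phi_v=1_{X(\O_v)}$ outside $S'$. Then the projection to $\Pi$ of $\Theta_\Phi(g)=\sum_{x\in X(F)}\Phi(x\cdot g)$ has Whittaker function
\begin{equation}\label{RTF}
\frac{2}{\Res_{s=1}L^{S'}(s,\pi\times\pi^\vee)}\ \bigotimes_{v\in S'}W_{\Phi_v}\otimes\bigotimes_{v\notin S'}W_v^\circ.
\end{equation}

In (c), $\Phi_\infty$ is first integrated over $A$ against the inverse of the central character, for the measure $d^\times|\det x|$. The function $W_{\Phi_\infty}$ depends only on the result. Every equivariant smooth function with compact support modulo $A$ arises in this way.

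At a split finite place we take $\Phi_v=1_{K_v}$. By \eqref{bessel} and \eqref{essential},
\begin{equation}\label{split}
W_{\Phi_v}\sim L_v^{imp}(1,\pi\times\pi^\vee)^{-1}\,W_v^\circ\otimes\widetilde{\check W_v^\circ}.
\end{equation}

\subsection{Integral test functions at non-split places}

\begin{lemma}\label{local}
Let $v\in S_0$, and let $K_v$ and $W_v^\circ$ be attached to $\Pi_v$. There is a $K_v$-invariant test function $\Phi_v$, with algebraic values in $\O$ and supported in the orbit of $w_n$, such that
$$
W_{\Phi_v}\sim L_v^{imp}(1,\Pi\times\Pi^\vee)^{-1}W_v^\circ.
$$
The implied unit is algebraic.
\end{lemma}

\begin{proof}
Let $\ell\neq p$ be the residue characteristic. We use Haar measures for which an open pro-$\ell$ subgroup has volume $1$.

\emph{Howe vectors.} We first recall a construction of Howe and Rodier, for a generic representation over $F_v$ or $E_v$. Let $\wp$ be the maximal ideal and $K(m)$ the principal congruence subgroup, with $m$ large. Choose $a$ such that $\psi(\cdot/a)$ has conductor $\wp^{2m}$, and put
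$$
\tau=\diag(1,a,\dots,a^{n-1}),\qquad J_m=\tau K(m)\tau^{-1},\qquad\psi_m(j)=\psi\Big(\sum j_{i,i+1}\Big).
$$
Then $\psi_m$ is a character of the pro-$\ell$ group $J_m$. Let $\mathbf e_m$ be its idempotent. The lower triangular part of $J_m$ lies in $K(m)$. So the Iwahori factorization gives $(\mathbf e_mW)(1)=W(1)$ whenever $K(m)$ fixes $W$.

The restriction to $P_n$ of a $\psi_m$-eigenvector is supported in $N_n(J_m\cap P_n)$. To see this, conjugate by $\tau$, and suppose that the function does not vanish at $h\in\GL_i$, with $i<n$. Translating by the elements of $K(m)\cap N_n$ in column $i+1$ shows that the last row of $h$ is congruent to $e_i$ modulo $\wp^m$. Descending induction on $i$ proves the claim.

Restriction to $P_n$ is injective on the Whittaker model. Hence the eigenspace is a line, spanned by a vector $W_m$ with $W_m(1)=1$. Let $W_m'$ be the analogous vector of the contragredient. By the support property, $\beta_v(W_m,W_m')$ is a power of $\ell^{1/2}$.

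\emph{A function with $W_\Phi(1)$ a unit.} Work over $F_v$. Let $Z$ be the matrix with $1$ on the subdiagonal and $0$ elsewhere, and put $y=(1+Z)^n$. By the Jacobi--Trudi identity, the lower left minors of $y$ are dimensions of representations of $\GL_n$. They are non-zero, so $yK(m)\subset B_nw_nB_n$ for large $m$.

We have $\psi_m(\tau\kappa\tau^{-1})=\psi(\operatorname{tr}(Z\kappa)/a)$ for $\kappa\in K(m)$, and $y$ commutes with $Z$. Thus $y_m=\tau y\tau^{-1}$ normalizes $(J_m,\psi_m)$, and acts on $W_m'$ by a root of unity $\zeta$. Let $f$ be supported on $w_ny_mJ_m$, with $f(w_ny_mj)=\psi_m(j)$. Then
$$
J(f)=\zeta\operatorname{vol}(J_m)/\beta_v(W_m,W_m')
$$
is a unit.

The support of $f$ is a compact subset of the open cell ${}^tN_nB_n$. Its orbital integrals therefore form a locally constant, compactly supported, $\O$-valued function on the diagonal torus. The map $(a,u)\mapsto a\cdot u$ is an open embedding of the product of this torus and $N_n(E_v)$ into $X(F_v)$. We get an $\O$-valued $\Phi$ matching $f$ by multiplying that function by the transfer sign and by the normalized characteristic function of a small subgroup of $N_n(E_v)$. On its support $\det x$ is close to $\det w_n$, so it is supported in the orbit of $w_n$. By \eqref{bessel}, $W_\Phi(1)$ is a unit.

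\emph{Lowering the level.} Now work over $E_v$. Put $\Phi'=a_v^{-1}\mathbf e_m\Phi$, with $m$ large. Then
$$
\beta_v(W_{\Phi'},\check W_v^\circ)=W_\Phi(1)\,\check W_v^\circ(a_v)\,\beta_v(W_m,W_m')
$$
is a unit. Let $K'\subset K_v$ be an open pro-$\ell$ subgroup fixing $\Phi'$, and put $\Phi_v=\sum_{\kappa\in K_v/K'}\kappa\Phi'$. Then $W_{\Phi_v}=\alpha W_v^\circ$ for some $\alpha$. Pair with $\check W_v^\circ$, giving $K'$ volume $1$. By \eqref{essential} we get
$$
\alpha\,[K_v:K']\,L_v^{imp}(1,\Pi\times\Pi^\vee)\sim[K_v:K'].
$$
All units used are products of roots of unity and powers of $\ell^{1/2}$.
\end{proof}

\subsection{The cocycle}\label{s_cocycle}
From now on in this section, $D$, $K_\infty$ and $C$ refer to $E$. Let $x_\infty\in X(F_\infty)$ be $1$ at the split places and $w_n$ at the others. For $x\in X(F)$ put
$$
D_x=\{g\in D:\ x\cdot g\in x_\infty\cdot K_\infty A\}.
$$
When non-empty, this is an orbit of the real unitary group of $x$, of codimension $c$. The stabilizer of $x_\infty$ in $K_\infty$ is connected, so the $D_x$ have equivariant co-orientations.

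We may compute $C$ with the simplices whose faces are transverse to all the $D_x$ and to their translates by $\pi_0(G(E_\infty))$. This family is countable, so these simplices give a quasi-isomorphic subcomplex. Put $v_x=x^{-1}\in\End(V)_\K$; then $v_{x\cdot g}=g^{-1}v_x$. For a test function $\Phi$ on $X(\A_{F,f})$, define
$$
z(\Phi)(s)(g)=\sum_{x\in X(F)}\Phi(x\cdot g)\,(s\cdot D_x)\,v_x,
$$
where $s\cdot D_x$ is the intersection number with a $c$-simplex $s$. The sum is finite, because $X(F)$ is discrete and the product formula bounds the $A$-component. It defines a cocycle.

Take $\Phi_v=1_{K_v}$ at split places, the function of Lemma~\ref{local} at $S_0$, and $1_{X(\O_v)}$ elsewhere. Call the resulting cocycle $z$. It is integral, since $v_x=g_pv_{x\cdot g_p}\in g_pV_E$ whenever $\Phi(x\cdot g)\neq0$.

At a good split place, let $a$ be diagonal. The Hecke operator of $a$ in either factor of $G(E_v)$ sends $1_{K_v}$ to $1_{K_va^{-1}K_v}$. Since $z(\Phi)$ is equivariant in $\Phi$, we get $Tz=\sigma(T)z$ as cochains.

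To compute the class, choose a Thom form $\varphi$ for $D_{x_\infty}$, invariant under the unitary group and supported at bounded distance from $D_{x_\infty}$. Then $\varphi\otimes v_{x_\infty}$ is a relative Lie algebra cocycle. Its coefficients are functions on $X(F_\infty)$ with compact support modulo $A$. Applying $\Phi_\infty\mapsto W_{\Phi_\infty}$ to these coefficients gives a class
$$
\omega_\Pi\in\bH^c(\Pi).
$$

The class of $z(\Phi)$ is represented by the form $\Theta_{\Phi\otimes\varphi\otimes v_{x_\infty}}$, which has moderate growth. Its $\Pi$-component is determined by integration against the cusp forms of $\Pi^\vee$, so it is given by \eqref{RTF}. Using \eqref{split} and Lemma~\ref{local}, we obtain
\begin{equation}\label{class}
[z]_\Pi\sim\frac{\delta(\omega_\Pi)}{\mathcal E\,L^*(\pi)}=\frac{L(\pi,\chi)}{L^*(\Pi)}\,\delta(\omega_\Pi).
\end{equation}
This also shows that $\omega_\Pi$ is independent of $\varphi$. The class $[z]_\Pi$, the factor $\mathcal E$ and the implied unit are algebraic.

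Suppose that all archimedean places split. The same computation, with the same $\varphi$, then applies to the algebra $F\times F$. In that case $z$ is the graph of $\jmath:g\mapsto{}^tg^{-1}$. The K\"unneth formula and \eqref{cup} give
\begin{equation}\label{casimir}
\omega_\Pi\sim\sum_i\pm\,\omega_i\otimes\widetilde{\omega_i'}.
\end{equation}
Here $\omega_i,\omega_i'$ are $B$-dual bases of $\bH^\bullet(\pi),\bH^\bullet(\pi^\vee)$, the tilde is pull-back by $\jmath$, and the signs are those of the class of a diagonal.

\subsection{Non-vanishing and the periods $\Omega^\pm$}\label{s_nonvan}
In the next lemma we do not yet pass to an isotypic part for $\pi_0(G(E_\infty))$.

\begin{lemma}
The class $\omega_\Pi$ is non-zero.
\end{lemma}

\begin{proof}
Let $U$ be the quasi-split unitary group of $w_n$. Suppose that $\omega_\Pi=0$. Then $[z(\Phi)]_\Pi=0$ for every $\Phi$ supported in the orbit of $w_n$, at every level and with complex coefficients. By the Hasse principle for Hermitian forms, these cycles include all finite adelic translates of the locally symmetric space of $U$.

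The $U$-period is non-zero on $\Pi^\vee$ \cite{Ja}. So some non-zero continuous $U(F_\infty)$-invariant functional on $\Pi_\infty^\vee$ induces zero on relative Lie algebra cohomology in degree $d-c$. We show, place by place, that the invariant functional is unique and induces a non-zero form in the top degree for $U(F_v)$. This gives a contradiction.

At a split place, the functional is the invariant pairing, and the assertion is Poincar\'e duality.

Let $E_v/F_v=\C/\R$. Write the coefficient module as $V'\otimes V''$, with $V'$ holomorphic and $V''$ antiholomorphic. Put $m=n(n-1)/2$. Let $\kappa\in H^m(N_n(\C),V'\otimes V'')$ be the product of the holomorphic volume form, a lowest weight vector $v'$ and a highest weight vector $v''$. Let $\xi^{-1}$ be the character by which the torus acts on $\kappa$. By purity of the weight, the unnormalized induction $\operatorname{Ind}_{B_n}^G\xi$ is the essentially tempered cohomological representation, that is, $\Pi_v^\vee$ \cite{Cl}.

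The Lie algebra of $N_U=N_n(\C)\cap U$ is a real form of that of $N_n(\C)$. The $U$-invariant pairing on $V'\otimes V''$ is perfect. It is non-zero on $v'\otimes v''$, because pairing with $v''$ is an $N_n$-invariant form on $V'$. Hence $\kappa$ restricts to a generator of $H^m(N_U,\C)$.

In particular $\xi$ restricts to the modulus character of $B_U=B_n\cap U$. So integration over $B_U\backslash U$ is an invariant functional. Let $\mathfrak a_U\subset\mathfrak a_G$ be the split parts of the Lie algebras of the two diagonal tori. By Shapiro's lemma \cite[III.3]{BW}, restriction to $U$ sends $\kappa\otimes\bigwedge^\bullet\mathfrak a_G^*$ onto $\kappa|_{N_U}\otimes\bigwedge^\bullet\mathfrak a_U^*$. The latter contains the top cohomology of $\operatorname{Ind}_{B_U}^U\xi$. Integration is non-zero on this top cohomology, since it is dual to the inclusion of the constants on $H^0$.

For uniqueness we use the appendix of Aizenbud and Lapid to \cite{FLO}. It bounds the dimension of the invariant functionals by $\sum_s\binom{n-2g_s}{\lfloor n/2\rfloor-g_s}$. The sum is over the involutions $s\in\mathfrak S_n$ which carry the normalized inducing character to its Galois conjugate, and $g_s$ is the number of transpositions in $s$. Our character is regular, only $s=w_n$ occurs, and the bound is $1$.
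\end{proof}

Choose a character of $\pi_0(G(E_\infty))$ for which the component of $\omega_\Pi$ is non-zero, and replace $z$ and $\omega_\Pi$ by their components. This completes the proof of Theorem~\ref{thm1}.

By \eqref{class}, the line through $\delta(\omega_\Pi)$ is rational. We define $\Omega^\pm(\Pi)$, up to units, by
\begin{align*}
\Lambda^c(\Pi)\cap\C\,\delta(\omega_\Pi)&=\O\cdot\delta(\omega_\Pi)/\Omega^+(\Pi),\\
B\big(\omega_\Pi,\ \delta^{-1}\Lambda^{d-c}(\Pi^\vee)\big)&=\O\cdot\Omega^-(\Pi)^{-1}.
\end{align*}
The second module has rank one by \eqref{cup}. If Poincar\'e duality holds as in Lemma~\ref{lattice}, then \eqref{cup} and \eqref{class} give
\begin{equation}\label{value}
z\big(\Lambda_c(\Pi)\big)=\O\cdot\frac{L(\pi,\chi)}{\Omega^-(\Pi)}.
\end{equation}

\section{A bound for adjoint Selmer groups}\label{s_selmer}

In this section the fields are totally real or CM. We write $\rho=\rho_\pi$. Statements about $(F,\pi)$ again apply to $(E,\Pi)$.

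\subsection{The hypotheses}\label{s_hyp}
A Taylor--Wiles datum of level $m$ is a finite set $Q$ of good places of degree one over $\Q$. We require that $q_v\equiv1\bmod p^m$ and that $\bar\rho(\mathrm{Frob}_v)$ has distinct eigenvalues, which we order. Put $\Delta_Q=\prod_{v\in Q}(k_v^\times\otimes\Z_p)^n$.

Let $C_Q$ be the chain complex of level $K_1(Q)$, localized at the maximal ideal given by $\m$ and the orderings. Its terms are flat over $\O[\Delta_Q]$, and the change of level gives a Hecke-linear quasi-isomorphism
\begin{equation}\label{control}
C_Q\otimes_{\O[\Delta_Q]}\O\simeq C_\m.
\end{equation}
See \cite[\S\S5--6]{KT} and \cite[\S6.5]{ACC}; the argument is local at $Q$. Let $\mathbf T_Q\subset\End H_\bullet(C_Q)$ be generated by $\Delta_Q$ and the Hecke operators outside $S\cup Q$.

Assume that $\rho$ is crystalline above $p$. Call a local deformation condition at $v\in S$, with lifting ring $R_v$, \emph{admissible} if the following holds: $\rho$ satisfies it, and every first-order deformation of $\rho$ over $\O$ which satisfies it has its class in $H^1_f(F_v,\ad\rho)$. Here $H^1_f$ is the saturated Bloch--Kato submodule.

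Given such conditions, let $R_Q$ be the ring of deformations which satisfy them and are unramified outside $S\cup Q$. It is an algebra over $\O[\Delta_Q]$ through inertia at $Q$, and over the Hecke algebra through Frobenius polynomials.

\begin{itemize}
\item[(Big)] The group $\bar\rho(\mathrm{Gal}(\overline F/F(\zeta_p)))$ is absolutely irreducible and enormous, in the sense of \cite[\S6.2]{ACC}.
\item[(LGC)] The representation $\rho$ is crystalline above $p$, and there are admissible conditions and an integer $e$ with the following property. For every $Q$ there is an ideal $I\subset\mathbf T_Q$ with $(\varpi I)^e=0$, and a map $R_Q\to\mathbf T_Q/I$ compatible with both algebra structures.
\item[(CG)] Hypothesis (LGC) holds with $I=0$ and with all $R_v$ formally smooth over $\O$. Moreover $H_j(C_\m/\varpi)=0$ for $j\notin[b,b+\ell_0]$.
\end{itemize}

The Fontaine--Laffaille and minimal conditions are the standard examples for (CG).

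We check the last assertion of Theorem~\ref{thm2}. Above $p$ take Kisin's crystalline condition, which is admissible. At the other places of $S$ impose no condition. This is admissible when $H^0(E_v,\ad\rho_\Pi(1))=0$, and that vanishing is automatic where $\Pi$ is unramified \cite[\S4]{AHTW}.

The principal congruence subgroup at the auxiliary prime of $S$ is neat and has index prime to $p$. So we may pass to a neat level. Changing the lattice $V_E$ costs only a fixed power of $\varpi$. The required deformation exists modulo a nilpotent ideal of exponent bounded in terms of $n$ and $[E:\Q]$, by \cite[Theorem 2.3.7]{ACC}. Compatibility at $Q$ is \cite[Theorem 3.1.1]{ACC}, applied as in \S6.5 of that paper.

Crystallinity modulo such an ideal is \cite[Theorem 1.3]{CN}. It requires that $\bar\rho_\Pi$ be irreducible and decomposed generic, and that $p$ split in an imaginary quadratic subfield. It also requires that, after removing any $p$-adic place of $E^+$ and one other, the remaining local degrees add up to at least $[E^+:\Q]/2$. Our assumptions imply these conditions.

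\subsection{Patching}
Assume (Big) and (LGC). Choose $\Sigma$ such that $\cH_\Sigma$ topologically generates the unrestricted deformation ring of $\bar\rho$ with ramification in $S$. By the theorems of Carayol and Chebotarev, a large enough set of places of degree one has this property. Hypothesis (LGC) for $Q=\emptyset$ shows that \eqref{koszulbetti} holds for $\Sigma$.

By (Big) and \cite[\S6.2]{ACC}, there are data $Q_m$ of level $m$, of bounded size and disjoint from $\Sigma$, such that $H^1(\mathrm{Gal}(F_S/F),\ad\bar\rho(1))$ injects into the product of the local groups at $Q_m$. Over $E$ we enlarge $Q_m$ so that it is $\sigma$-stable. We pass to subsequences freely, and assume that $r=n\,\#Q_m$ is constant. Put
$$
\cA=\O[[x_1,\dots,x_\nu,y_1,\dots,y_r]],\qquad\p=(x,y),\qquad M_\Delta=\bigoplus\O y_i,\qquad\widetilde M=M\oplus M_\Delta.
$$
Here the $1+y_i$ map to generators of the cyclic factors of $\Delta_{Q_m}$. We identify $\widetilde M$ with $\p/\p^2$, and $\widetilde M^*$ with the derivations $\cA\to\cA/\p=\O$. By Nakayama's lemma, $\cA$ surjects onto the unrestricted deformation ring for $S\cup Q_m$. Let $J_m=\ker(\cA\to R_{Q_m})$.

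\subsubsection*{Selmer groups}
For $j\leq m$, let $\Sel_j(Q_m)$ be the Selmer group of $\ad\rho/\varpi^j$. At $v\in S$ we use the image of $H^1_f(F_v,\ad\rho)$, and at $Q_m$ we impose no condition. Since $H^0(F,\ad\rho\otimes\K/\O)$ is divisible, this group is the $\varpi^j$-torsion of the corresponding group with divisible coefficients.

The dual Selmer group vanishes by the choice of $Q_m$. The Greenberg--Wiles formula therefore shows that $\Sel_j(Q_m)$ has length $jg$, where
$$
g=1+r+\sum_{v\mid p}(h^1_f-h^0)(F_v,\ad\rho)-\sum_{v\mid\infty}h^0(F_v,\ad\rho).
$$
The first sum is at most $[F:\Q]\,n(n-1)/2$. A complex place contributes $n^2$ to the second, and a real place at least $\lceil n^2/2\rceil$. Hence
\begin{equation}\label{g}
g\leq r-\ell_0.
\end{equation}
The lengths show that $\Sel_j(Q_m)$ is free of rank $g$ over $\O/\varpi^j$, and is the reduction of $\Sel_m(Q_m)$.

A Selmer class is a first-order deformation, hence a derivation of $\cA$. This embeds $\Sel_m(Q_m)$ as a direct summand of $\widetilde M^*/\varpi^m$. Along a subsequence, these submodules converge to a direct summand $\cT\subset\widetilde M^*$ of rank $g$. A class is unramified at $Q_m$ exactly when it kills the $y_i$. Thus
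\begin{equation}\label{sel}
\Sel(F,\ad\rho)=(\cT\otimes\K/\O)\cap(M^*\otimes\K/\O).
\end{equation}

\subsubsection*{Complexes}
Let $\cC_m$ be the completion of a minimal free resolution of $C_{Q_m}$ over the localization of $\cH_\Sigma[\Delta_{Q_m}]$. By \eqref{control}, $\cC_m/(y)$ is a minimal resolution of $C_\m$ over the regular ring $\O[[x]]$. So $\cC_m$ is bounded, its ranks are independent of $m$, and we can choose bases so that the differentials modulo $(y)$ are independent of $m$.

Lift the differentials to matrices over $\cA$, and pass to a convergent subsequence. The limit is a bounded complex $\cC$ of finite free $\cA$-modules with $\cC/(y)\simeq C_\m$. For every direct summand $M'\subset M$ we get
\begin{equation}\label{descent}
H_\bullet(\cC\kos{M'\oplus M_\Delta})=H_\bullet(C_\m\kos{M'}),
\end{equation}
compatibly with inclusions and with contraction by $M^*$.

We may also assume that the ideals $J_m$ converge to an ideal $J\subset\p$, modulo each power of the maximal ideal. It has two properties.

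(A) \emph{A power of $\varpi J$ kills $H_\bullet(\cC)$.} Indeed $(\varpi J_m)^e$ kills $H_\bullet(\cC_m)$. Since the length of $\cC_m$ is bounded, a fixed power of $\varpi J_m$ acts on $\cC_m$ by null-homotopic maps. Homotopies pass to the limit by compactness.

(B) \emph{If $\partial\in\widetilde M^*$ kills $J$, then $\partial\in\cT$.} Modulo $\varpi^j$, such a derivation kills $J_m$ for large $m$. So it is a first-order deformation of $\rho/\varpi^j$ which satisfies the local conditions. Let $\varpi^a$ kill the torsion in the cotangent modules of all $R_v$ at $\rho$. Then $\varpi^a\partial$ lifts locally to first-order deformations over $\O$, and lies in $\Sel_j(Q_m)$ by admissibility. Thus $\varpi^a\partial\in\cT+\varpi^j\widetilde M^*$ for all $j$. Since $\cT$ is a direct summand, $\partial\in\cT$.

\begin{prop}\label{patch}
\emph{(i)} For $\partial\in\cT$, the contraction $\iota_\partial$ is zero on $H_\bullet(\cC\kos{\widetilde M})_\K$.

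\emph{(ii)} Under \emph{(CG)}, the ring $\cA/J$ is formally smooth over $\O$ with tangent module $\cT$ at $\p$, and $\cC\simeq(\cA/J)[b]$.
\end{prop}

\begin{proof}
We use \cite[Lemma 6.2]{CG}: over a regular local ring, a complex of finite free modules of length $h$, with non-zero homology supported in codimension at least $h$, resolves a module of projective dimension $h$.

(i) Put $h=\nu+\ell_0$. The ring $\cA_\p$ is regular of dimension $\nu+r$. By \eqref{koszulbetti} and \eqref{descent}, the minimal model of $\cC_\p$ has rank $\binom hi$ in degree $b+i$. By (B), the ring $(\cA/J)_\p$ has embedding dimension at most $g$. So by (A) and \eqref{g}, the homology of $\cC_\p$ has codimension at least $h$.

It follows that $\cC_\p$ resolves a cyclic module $\cA_\p/(f_1,\dots,f_h)$, and that the $f_i$ form a regular sequence. This module has dimension $r-\ell_0$ and is supported on $V(J)$. Hence $(\cA/J)_\p$ is regular of dimension $g=r-\ell_0$, its tangent space is $\cT_\K$, and $f_i\in J_\p$. In particular $\partial f_i=0$ for $\partial\in\cT$.

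Let $u_j$ be a basis of $\widetilde M$, and write $f_i=\sum a_{ij}u_j$. The homology $H_\bullet(\cC\kos{\widetilde M})_\K$ is, up to shift, that of the Koszul algebra on the $f_i$ and $u_j$. Write $[f_i],[u_j]$ for the generators of this algebra. Its homology is the exterior algebra over $\K$ on the cycles $[f_i]-\sum a_{ij}[u_j]$. The derivation $\iota_\partial$ sends these cycles to $-\partial f_i=0$.

(ii) If the $R_v$ are smooth, their residual tangent vectors lift to tangent vectors at $\rho$. The proof of (B) then shows that the tangent space of $\cA/(J,\varpi)$ lies in $\cT/\varpi$. So $\cA/J$ is a quotient of a power series ring in $g$ variables over $\O$. By (i) it has dimension at least $g+1$, so it is that ring.

The vanishing hypothesis places $\cC$ in degrees $[b,b+h]$. Since $I=0$, a power of $J$ itself kills its homology. Thus $\cC$ resolves $H_b(\cC)$, which has depth $g+1$. Moreover $J$ kills $H_b(\cC)$, because this cokernel is the limit of the cokernels $H_b(\cC_m)$. By the Auslander--Buchsbaum formula it is free over $\cA/J$, and by (i) its rank is one.
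\end{proof}

\subsection{The main divisibility}\label{s_bound}
We consider two situations.

In the \emph{untwisted case}, put $M^-=M$, $M^+=0$, $\cT^-=\cT$ and $\Sel^-=\Sel(F,\ad\rho)$.

In the \emph{twisted case}, we work over $E$ with an involution $\theta$. It is either $\sigma$ or, when $\Pi^\vee\simeq\Pi$, the composite $\varepsilon$ of $\sigma$ and duality. It acts compatibly on Hecke operators and on deformations of $\rho_\Pi$, and preserves the Bloch--Kato conditions. Take for $\Sigma$ a $\sigma$-stable set of places of degree one; these are split over $F$. Choose the $x_i$ at one place of each pair, and transport them by $\theta$ to the other. Then $M=M^+\oplus M^-$ is the sum of its eigenspaces.

Let $\Sel^-$ be the $(-1)$-eigenspace of $\Sel(E,\ad\rho_\Pi)$. Along a subsequence, the $(-1)$-eigenspaces of the $\Sel_m(Q_m)$ converge to a direct summand $\cT^-\subset\cT$.

In both cases $\cT^-$ kills $M^+$, and as in \eqref{sel},
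\begin{equation}\label{selminus}
\Sel^-=(\cT^-\otimes\K/\O)\cap\big((M^-)^*\otimes\K/\O\big).
\end{equation}

\begin{theorem}\label{bound}
Assume \emph{(Big)} and \emph{(LGC)}. Let $z$ be a linear form on $H_j(C_\m)$ which factors through an $\O$-valued form on $H_j(C_\m\kos{M^-})$. Then $|\Sel^-|$ divides $z(\gamma)$ for every $\gamma\in\Lambda_j$.
\end{theorem}

\begin{proof}
By \eqref{descent}, we can write $\gamma=\iota_{\det M^*}\tilde\gamma$ with $\tilde\gamma\in H_{j+\nu}(\cC\kos{\widetilde M})$. We can also regard $z$ as a form on $H_j(\cC\kos{M^-\oplus M_\Delta})$. Put $\mathcal L=(M^-\oplus M_\Delta)^*$, which contains $\cT^-$, and let $\mu$ be the rank of $M^-$.

Contraction by $\det(M^+)^*$ maps $\cC\kos{\widetilde M}$ to $\cC\kos{M^-\oplus M_\Delta}$. We may therefore define
$$
\kappa:\bigwedge\nolimits^\mu\mathcal L\to\O,\qquad\kappa(\eta)=z\big(\iota_\eta\,\iota_{\det(M^+)^*}\,\tilde\gamma\big).
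$$
By construction, $\kappa(\det(M^-)^*)=\pm z(\gamma)$.

If $\partial\in\cT^-$, then $\iota_\partial\tilde\gamma$ is torsion by Proposition~\ref{patch}(i). Contractions anticommute and $\O$ is torsion-free, so $\kappa$ kills $\partial\wedge\bigwedge^{\mu-1}\mathcal L$. Hence $\kappa$ factors through $\bigwedge^\mu(\mathcal L/\cT^-)$.

The module $\mathcal L/\cT^-$ is free. The image of $\det(M^-)^*$ in its exterior power is divisible by the product of the elementary divisors of
$$
(M^-)^*\to\mathcal L/\cT^-.
$$
After tensoring with $\K/\O$, the kernel of this map is $\Sel^-$, by \eqref{selminus}. So the product of the elementary divisors is $|\Sel^-|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\theta=\sigma$. As $p$ is odd, $\Sel^-=\Sel(F,\ad\rho_\pi\otimes\chi)$. The cocycle $z$ of Theorem~\ref{thm1} vanishes on $M^-C$. It therefore defines a form on $H_c(C\kos{M^-})$, which we restrict to the $\m$-summand. The first assertion follows from Theorem~\ref{bound} and \eqref{value}.

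For the second, apply the untwisted case to a generator of $\Lambda^b(\pi)$. By Lemma~\ref{lattice} and \eqref{cup}, its values on $\Lambda_b(\pi)$ form the ideal generated by $L^*(\pi)/\Omega_b(\pi)\Omega_t(\pi^\vee)$.
\end{proof}

\subsection{An exact adjoint formula and a divisibility of periods}\label{s_exact}

\begin{prop}\label{exact}
Assume \emph{(Big)} and \emph{(CG)}. For every $j$, the evaluation pairing $\Lambda^j(\pi)\times\Lambda_j(\pi)\to\O$ is $|\Sel(F,\ad\rho)|$ times a perfect pairing.
\end{prop}

\begin{proof}
Take $\Sigma$ large, as in Lemma~\ref{lattice}. Let $\cT^\perp\subset\widetilde M$ be the annihilator of $\cT$. By Proposition~\ref{patch}(ii), it is the conormal module $J/\p J$. The Koszul computation in the proof of that proposition now works over $\O$. It gives
$$
H_{b+i}(C_\m\kos M)=\bigwedge\nolimits^i\cT^\perp,
$$
compatibly with contraction. So the pairing in degree $b+i$ is the one induced by
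$$
\iota_{\det M^*}:\bigwedge\nolimits^{\nu+i}\cT^\perp\to\bigwedge\nolimits^i\cT^\perp.
$$

By \eqref{sel}, the cokernel of the projection $\cT^\perp\to M$ is dual to the Selmer group, which is finite by the untwisted case of Theorem~\ref{bound}. Let $\mathfrak h$ be the kernel of this projection. In bases adapted to the elementary divisors, the image of $\iota_{\det M^*}$ is $|\Sel(F,\ad\rho)|\cdot\bigwedge^i\mathfrak h$. Since $\bigwedge^i\mathfrak h$ is a direct summand, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Apply Proposition~\ref{exact} to the primitive classes $\delta(\omega_b)/\Omega_b(\pi)$ and $\delta(\omega_\Pi)/\Omega^+(\Pi)$. By Lemma~\ref{lattice} and \eqref{cup}, this gives the two formulas. The Selmer group over $E$ is the sum of the twisted and untwisted groups over $F$. So \eqref{factor} gives
\begin{equation}\label{ratio}
\frac{\Omega^+(\Pi)}{\mathcal E\,\Omega_b(\pi)\Omega_t(\pi^\vee)}\sim\frac{L(\pi,\chi)}{\Omega^-(\Pi)\,|\Sel(F,\ad\rho_\pi\otimes\chi)|}.
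\end{equation}
The right side is integral by Theorem~\ref{thm2}.
\end{proof}

\section{The opposite divisibility for $\GL_3$}\label{s_GL3}

We adopt the assumptions of Theorem~\ref{thm4}. Then $\mathcal E=1$, $\dim Y_E=11$, $c=5$ and $\Pi^\vee\simeq\Pi$. Since $p>2k$, the module $V/\varpi$ is irreducible. Hence $V$ and $V_E$ are self-dual, and $\jmath$ acts on $V$ by an involution. As $n$ is odd, only one character of $\pi_0(G(E_\infty))$ occurs for $\Pi$.

\subsection{A second cycle}
Let $X'=\{x\in\operatorname{Res}_{E/\Q}G:\ xx^\sigma=1\}$, with the action $x\cdot g=(g^\sigma)^{-1}xg$. Choose $h\in G(\A_{E,f})$, supported above $N$, which conjugates our level $K$ to the usual mirahoric level.

Repeat the construction of \S\ref{s_cocycle} for $X'$, with base point $1$. Use a primitive $G(\Q)$-invariant vector in $V_E$, and the characteristic function of $1\cdot hK$. We obtain an integral cocycle $z'$ of degree $6$. By Hilbert's Theorem 90, it is dual to the image of $Y_\Q$ under $g\mapsto gh$. At a split place the action is $x\mapsto g_2^{-1}xg_1$. So the computation of \S\ref{s_cocycle} now gives $Tz'=\varepsilon(T)z'$ as cochains.

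\begin{lemma}\label{intersection}
We have
$$
[z]_\Pi\cup[z']_\Pi\sim\frac{L(1,\Ad f\otimes\chi)}{L(1,\Ad f)}.
$$
\end{lemma}

\begin{proof}
By \eqref{class}, we must integrate the $h$-translate of $\delta(\omega_\Pi)/L^*(\pi)$ over $Y_\Q$. Put $W^-(g)=W(\diag(1,-1,1)g)$. Translation by $h$ carries our finite Whittaker vector to a multiple of the usual essential vector. The factor is a unit: by \eqref{essential}, the two vectors have the same square, up to a unit, for the invariant form $\beta_v(W,W'^-)$.

Flicker's unfolding \cite{Fl} computes the integral of $\phi\in\Pi$ over $G(\Q)A\backslash G(\A_\Q)$ by the same residue as the Petersson product. In \eqref{beta}, one replaces $WW'$ by the Whittaker function of $\phi$ for the character $\psi(\cdot/\sqrt{D_E})$. This change of character is a left translation by $\diag(D_E^{-1},D_E^{-1/2},1)$. It makes the character unramified at all finite places, and gives the essential vectors the value $1$ at the identity. At infinity the integral becomes $\beta_\infty(W_1,W_2^-)$ times a power of $\sqrt{D_E}$.

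At $\ell\nmid N$ the local integral is the Asai factor $L_\ell(s,\mathrm{Sym}^2\pi)L_\ell(s,\wedge^2\pi\otimes\chi)$. For $\ell\mid D_E$ this follows from Shintani's formula and Littlewood's identity
$$
\sum_\mu s_{2\mu}(\alpha)\,t^{|\mu|}=\prod_{i\leq j}(1-\alpha_i\alpha_jt)^{-1}.
$$
At $\ell\mid N$ the local integral is given by \eqref{essential}. We have $\wedge^2\pi=\Ad f$, and $\chi(\ell)=1$ for $\ell\mid N$. After division by $L^*(\pi)$, we are left with the stated ratio times an archimedean factor.

By \eqref{casimir}, that factor is, up to a unit, the Lefschetz number
$$
\operatorname{tr}\big(\jmath\mid\bH^2(\pi)\big)-\operatorname{tr}\big(\jmath\mid\bH^3(\pi)\big).
$$
Here $\jmath$ acts on the Whittaker model by the involution $W\mapsto\widetilde W^-$. It preserves the invariant bilinear forms on $\pi_\infty$ and on $V$. Indeed it multiplies each form by a scalar, and it acts by a sign on an $\mathrm{SO}(3)$-type of multiplicity one.

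On the other hand, $\jmath$ acts by $-1$ on the five-dimensional tangent space. So it reverses the sign of the perfect pairing between the lines $\bH^2(\pi)$ and $\bH^3(\pi)$. Its eigenvalues on these lines are opposite signs, and the Lefschetz number is $\pm2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}
Write $\ad\rho_\pi=\mathfrak s\oplus\mathfrak t$, where $\mathfrak s=\mathfrak{so}_3=\ad^0\rho_f$ and $\mathfrak t$ is the space of symmetric endomorphisms. Duality acts on deformations by $+1$ on $\mathfrak s$ and by $-1$ on $\mathfrak t$. Let $s_1,s_\chi,t_1,t_\chi$ be the numbers $|\Sel(\Q,\cdot)|$ for $\mathfrak s$, $\mathfrak s\otimes\chi$, $\mathfrak t$ and $\mathfrak t\otimes\chi$. Then
$$
s_E:=|\Sel(E,\ad\rho_\Pi)|\sim s_1s_\chi t_1t_\chi,\qquad|\Sel^{\sigma=-1}|\sim s_\chi t_\chi,\qquad|\Sel^{\varepsilon=-1}|\sim s_\chi t_1.
$$

Under our assumptions on $f$ and $p$, the completed $L$-values satisfy
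$$
s_1\sim\frac{\Lambda(1,\Ad f)}{\Omega_f^+\Omega_f^-},\qquad s_\chi\sim\frac{\Lambda(1,\Ad f\otimes\chi)}{\Omega_f^+\Omega_f^-},
$$
where $\Omega_f^\pm$ are the integral periods of $f$. The first formula is due to Hida, Wiles and Taylor--Wiles; see \cite{DFG}. The second is the Bloch--Kato theorem of \cite[Introduction]{TU} for real quadratic fields. Its minimality and Cornut--Vatsal hypotheses hold because $N>1$ is squarefree and $\bar\rho_f$ ramifies at each prime dividing $N$. Its irreducibility hypothesis follows from (Big). The two archimedean factors agree, so Lemma~\ref{intersection} gives
\begin{equation}\label{GL2}
[z]_\Pi\cup[z']_\Pi\sim s_\chi/s_1.
\end{equation}

Write $[z]_\Pi=\alpha\xi$ and $[z']_\Pi=\alpha'\xi'$, with $\xi$ and $\xi'$ primitive in $\Lambda^5(\Pi)$ and $\Lambda^6(\Pi)$. By Proposition~\ref{exact},
$$
z(\Lambda_5)=\alpha s_E\O,\qquad z'(\Lambda_6)=\alpha's_E\O.
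$$
Apply Theorem~\ref{bound} to $z$ with $\theta=\sigma$, and to $z'$ with $\theta=\varepsilon$. We find $a,a'\in\O$ such that
$$
\alpha s_E=a\,s_\chi t_\chi,\qquad\alpha's_E=a'\,s_\chi t_1.
$$
By Lemma~\ref{lattice} and Proposition~\ref{exact}, we also have $\xi\cup\xi'\in s_E\O$. Therefore
$$
[z]_\Pi\cup[z']_\Pi\ \in\ aa'\,\frac{s_\chi^2t_1t_\chi}{s_E}\,\O=aa'\,\frac{s_\chi}{s_1}\,\O.
$$
Comparison with \eqref{GL2} shows that $aa'$ is a unit. So $z(\Lambda_5)=s_\chi t_\chi\O$, which is the first assertion by \eqref{value}. The second follows from \eqref{ratio}.\qed

\end{document}
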